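\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cl}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ex}{ex}

\title{Rejected edges in the random planar graph process and related processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the random planar graph process the edges of $K_n$ arrive in random order, and an edge is rejected whenever it would destroy planarity. Kang and Missethan [SIAM J. Discrete Math. 37 (2023), 146--162] estimated the number of rejections among the first $t=O(n)$ edges, for planar graphs and for many other minor-closed classes. We give a short proof of their theorem in its full generality. Their three arguments for the lower bounds are replaced by a single one, which consists of a first moment calculation and of cutting a spanning tree into pieces. It also shows that for $t=n/2+s$ with $n^{2/3}\ll s\ll n$ the number of rejections is $(16/3+o(1))s^3/n^2$ with high probability, which sharpens their estimate $\Theta(s^3/n^2)$.
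\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Motivation}
Let $e_1,\ldots,e_N$, where $N:=\binom n2$, be a uniformly random ordering of the edges of the complete graph on $[n]:=\{1,\ldots,n\}$. The first $t$ of these edges form the Erd\H{o}s--R\'enyi random graph $G_{n,t}$. For a class $\cl$ of graphs, the same ordering drives the \emph{$\cl$-constrained random graph process} $(P_{n,t})_{t=0}^N$. Here $P_{n,0}$ is the edgeless graph on $[n]$, and $P_{n,t}:=P_{n,t-1}+e_t$ provided that this graph belongs to $\cl$. If it does not, then $e_t$ is \emph{rejected} and $P_{n,t}:=P_{n,t-1}$. We write $r(t)$ for the number of rejected edges among $e_1,\ldots,e_t$. Asymptotic notation refers to $n\to\infty$, and \emph{whp} stands for `with probability $1-o(1)$'.

For planar graphs this process was introduced by Gerke, Schlatter, Steger, and Taraz \cite{GSST}. Their results imply that whp $P_{n,t}$ has $(1+o(1))n$ edges when $n\ll t\ll n^2$, and they asked what happens when $t=O(n)$. Kang and Missethan \cite{KM} gave the answer for a large family of minor-closed classes (Theorem~\ref{thm:main} below).

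The substance of that theorem lies in its lower bounds on $r(t)$, for which \cite{KM} has three separate arguments. For $t=n/2+s$ with $n^{2/3}\ll s\ll n^{3/4}$, sprinkling is combined with a weighted decomposition of the 2-core; this requires bounds on the degrees in the 2-core and on the trees attached to it. For $n^{17/24}\ll s\ll n$, sprinkling is combined with the maximum degree of $G_{n,t}$ and a weighted Tur\'an theorem. For $t=cn/2$ with $c>1$, the process is followed beyond the connectivity threshold, and a union bound is taken using the theorem of Norine, Seymour, Thomas, and Wollan \cite{NSTW} on the number of graphs in a minor-closed class. In this paper we treat all three ranges at once and use none of these tools.

Our starting point is the familiar fact that a graph with an excluded minor and without short cycles has barely more edges than vertices. Thomassen \cite{Thomassen} found dense minors in graphs of large girth and minimum degree at least three by partitioning them into many large connected sets and contracting these sets; see also K\"uhn and Osthus \cite{KO}. Frieze and Krivelevich \cite{FK} used the scarcity of short cycles to obtain non-planarity, and complete minors of any fixed order, in strictly supercritical random graphs. Closest to our setting, Dowden, Kang, and Krivelevich \cite{DKK} determined the genus of $G_{n,n/2+s}$ for $n^{2/3}\ll s\ll n$ by applying Euler's formula to the 2-core of the largest component. Since one edge changes the genus by at most one, their result gives the order of $r(t)$ in this range for graphs on a fixed surface, though not for general minor-closed classes.

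We borrow the partition from \cite{Thomassen} and the passage to the 2-core from \cite{DKK}. In place of short cycles we consider small subgraphs with more edges than vertices. Whp there are none at all, by the calculation that is commonly used for subcritical random graphs (see \cite[Chapter 5]{JLR}), and their absence is all that the partition argument needs.

\subsection{Main results}
We work under exactly the hypotheses of \cite{KM}. All graphs are finite and simple.

\begin{definition}\label{def:class}
From now on $\cl$ is a fixed class of graphs such that
\begin{enumerate}
\item\label{cA} some graph does not belong to $\cl$;
\item\label{cB} every edgeless graph belongs to $\cl$;
\item\label{cC} every graph isomorphic to a member of $\cl$ belongs to $\cl$;
\item\label{cD} every minor of a member of $\cl$ belongs to $\cl$;
\item\label{cE} $H+e\in\cl$ whenever $H\in\cl$ and $e$ joins two different components of $H$;
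\item\label{cF} $H+e\in\cl$ whenever $H\in\cl$ and both ends of $e$ lie in one tree component of $H$.
\end{enumerate}
\end{definition}

Examples are outerplanar graphs, planar graphs, and the graphs embeddable on a given orientable surface.

\begin{definition}
For $c>1$ we write $\beta(c)$ for the positive root of $1-x=e^{-cx}$, and we put $f(c):=2\beta(c)+c(1-\beta(c))^2$.
\end{definition}

The theorem to be proved is the following.

\begin{thm}[{Kang and Missethan \cite{KM}}]\label{thm:main}
Let $\cl$ be as in Definition~\ref{def:class}, let $t=t(n)\in[N]$ and $s=s(n)$, and let $h=h(n)$ be any function tending to infinity. In the $\cl$-constrained random graph process, whp
\[
r(t)=
\begin{cases}
0 & \text{if } t=n/2-s \text{ with } s\gg n^{2/3};\\
O(h) & \text{if } t=n/2+s \text{ with } s=O(n^{2/3});\\
\Theta(s^3/n^2) & \text{if } t=n/2+s \text{ with } n^{2/3}\ll s\ll n;\\
(c-f(c)+o(1))n/2 & \text{if } t=cn/2 \text{ with } c>1 \text{ constant}.
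\end{cases}
\]
\end{thm}

With no additional work, our proof gives the leading constant in the third case. It does not depend on $\cl$.

\begin{thm}\label{thm:sharp}
Let $\cl$ be as in Definition~\ref{def:class} and let $t=n/2+s$ with $n^{2/3}\ll s\ll n$. Then whp $r(t)=(16/3+o(1))s^3/n^2$.
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the classical results that we quote and proves three short lemmas. Section~\ref{sec:proof} derives Theorems~\ref{thm:main} and~\ref{thm:sharp} from them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations for graphs}
A graph $H$ has $v(H)$ vertices and $e(H)$ edges. Its \emph{2-core} is its largest subgraph of minimum degree at least two. A component is \emph{complex} if it has more edges than vertices. The \emph{excess} of $H$ is
\[
\ex(H):=e(H)-v(H)+\#\{\text{tree components of }H\},
\]
that is, the sum of $e(K)-v(K)$ over the complex components $K$ of $H$.

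\begin{definition}
A \emph{bicycle} is a graph with $j$ vertices and $j+1$ edges that consists of a path $x_1\ldots x_j$ and two further edges $x_1x_a$ and $x_jx_b$, where $a,b\in[j]$.
\end{definition}

\begin{remark}\label{rem:bicycle}
Every graph with more edges than vertices contains a bicycle. Indeed, a minimal subgraph with more edges than vertices is connected, has minimum degree at least two, and has exactly one more edge than vertices. It therefore consists of two cycles joined by a path (possibly of length zero), or of three internally disjoint paths with the same ends. Each of these graphs is a bicycle.
\end{remark}

\subsection{Properties of the Erd\H{o}s--R\'enyi random graph}
We quote the following standard facts on the phase transition; see also \cite[Chapter 5]{JLR}.

\begin{thm}[\cite{Britikov,ER,JKLP,Luczak90,Luczak91}]\label{thm:er}
Let $h=h(n)$ be any function tending to infinity.
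\begin{enumerate}
\item\label{erA} Whp
\[
\ex(G_{n,t})=
\begin{cases}
0 & \text{if } t=n/2-s \text{ with } s\gg n^{2/3};\\
O(h) & \text{if } t=n/2+s \text{ with } s=O(n^{2/3});\\
(16/3+o(1))s^3/n^2 & \text{if } t=n/2+s \text{ with } n^{2/3}\ll s\ll n;\\
(c-f(c)+o(1))n/2 & \text{if } t=cn/2 \text{ with } c>1 \text{ constant}.
\end{cases}
\]
\item\label{erB} If $t=n/2+s$ with $n^{2/3}\ll s\ll n$, then whp the largest component of $G_{n,t}$ is its only complex component, and the 2-core of this component has $O(s^2/n)$ vertices.
\end{enumerate}
\end{thm}

For the first two cases of \ref{erA} see \cite{Britikov,JKLP}, for the third case and for \ref{erB} see \cite{Luczak90,Luczak91}, and for the fourth case see \cite{ER}. The estimates for the excess and for the order of the 2-core are also among the inputs of \cite{KM}. The value $16/3$ matters only for Theorem~\ref{thm:sharp}.

The next lemma is the only probabilistic calculation in the paper.

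\begin{lem}\label{lem:sparse}
Let $t=(1+\varepsilon)n/2$, where $0<\varepsilon=O(1)$ and $\lambda:=\varepsilon^3n\to\infty$, and let $k:=\lceil(\log\lambda)/(16\varepsilon)\rceil$. Then whp every bicycle in $G_{n,t}$ has at least $8k$ vertices.
\end{lem}

\begin{proof}
The complete graph contains at most $n(n-1)^{j-1}j^2$ bicycles on $j$ vertices. Each of them lies in $G_{n,t}$ with probability at most $(t/N)^{j+1}$, and $t/N=(1+\varepsilon)/(n-1)$. So the expected number of bicycles on fewer than $8k$ vertices is at most
\[
\frac{n}{(n-1)^2}\sum_{j<8k}j^2(1+\varepsilon)^{j+1}
=O\left(\frac{k^3e^{8\varepsilon k}}{n}\right)
=O\left(\frac{(\log\lambda)^3\sqrt{\lambda}}{\varepsilon^3n}\right)
=O\left(\frac{(\log\lambda)^3}{\sqrt\lambda}\right)=o(1).\qedhere
\]
\end{proof}

\subsection{Properties of $P_{n,t}$ and $\cl$}
Kang and Missethan \cite{KM} observed that $r(t)$ lies between $\ex(G_{n,t})-\ex(P_{n,t})$ and $\ex(G_{n,t})$. The same reasoning gives an identity.

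\begin{lem}\label{lem:identity}
For every $t\in[N]$ we have $r(t)=\ex(G_{n,t})-\ex(P_{n,t})$.
\end{lem}

\begin{proof}
By property \ref{cB} of Definition~\ref{def:class}, the process stays in $\cl$. By \ref{cE} and \ref{cF}, an edge can be rejected only if both its ends lie in one component of the current graph and this component contains a cycle. The ends then lie in such a component at all later steps. Hence adding the $r(t)$ rejected edges to $P_{n,t}$, which produces $G_{n,t}$, does not change the number of tree components, and so it raises the excess by $r(t)$.
\end{proof}

The only fact about minors that we need is Mader's bound, which is proved by a short induction (see \cite[Section 7.2]{Diestel}).

\begin{thm}[\cite{Mader}]\label{thm:mader}
For every $\ell\in\N$ there is a constant $d$ such that every graph $H$ without a $K_\ell$ minor satisfies $e(H)\le d\,v(H)$.
\end{thm}

By property \ref{cA}, some graph, say on $\ell$ vertices, is not in $\cl$. By \ref{cC} and \ref{cD}, no member of $\cl$ has a $K_\ell$ minor. We may therefore fix $d=d(\cl)>0$ such that
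\begin{equation}\label{eq:density}
e(H)\le d\,v(H)\qquad\text{for all }H\in\cl.
\end{equation}
For planar graphs one can take $d=3$.

\subsection{Decomposition of graphs}
The following deterministic lemma adapts Thomassen's partition argument \cite{Thomassen}. The parts may have arbitrarily many vertices, as only the lengths of their paths matter. This is why no bound on the degrees is needed.

\begin{lem}\label{lem:decomposition}
Let $k\in\N$ and $H\in\cl$. If every bicycle in $H$ has at least $8k$ vertices, then
\[
\ex(H)\le 2d\,v(H)/k.
\]
\end{lem}

\begin{proof}
By summing over the complex components, we may assume that $H$ is connected and $e(H)>v(H)$. Then $H$ contains a bicycle, so $v(H)\ge 8k$.

Start with a spanning tree of $H$. As long as the current forest contains a path on $2k$ vertices, delete the middle edge of such a path. Each deletion splits one tree into two trees with at least $k$ vertices each. We end with a spanning forest $F$ that has no path on $2k$ vertices and consists of $q\le v(H)/k$ trees $T_1,\ldots,T_q$.

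Every bicycle in $H$ has at least four edges outside $F$. Otherwise its spanning path would split into at most four paths of $F$, and it would have fewer than $8k$ vertices. By Remark~\ref{rem:bicycle} it follows that
\begin{itemize}
\item the vertex set of $T_i$ spans at most $v(T_i)$ edges of $H$, since a tree with two further edges has more edges than vertices;
\item for $i\neq j$, at most two edges of $H$ join $T_i$ to $T_j$, since two trees with three edges between them have more edges than vertices.
\end{itemize}
Contracting each $T_i$ to a vertex and merging parallel edges gives a member of $\cl$ with $q$ vertices. By \eqref{eq:density}, at most $dq$ pairs of trees are thus joined by an edge. Altogether $e(H)\le v(H)+2dq$, and so $\ex(H)\le 2dq\le 2d\,v(H)/k$.
\end{proof}

\section{Rejected edges: proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

\subsection{Proof of upper bounds}
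This step is the same as in \cite{KM}. Lemma~\ref{lem:identity} gives $0\le r(t)\le\ex(G_{n,t})$, so all upper bounds follow from Theorem~\ref{thm:er}\ref{erA}. In particular, the first two cases of Theorem~\ref{thm:main} are settled.

\subsection{Proof of lower bounds}
In the two remaining cases write $t=(1+\varepsilon)n/2$, so that $\varepsilon=2s/n$ or $\varepsilon=c-1$, respectively. In both cases $\varepsilon=O(1)$ and $\lambda:=\varepsilon^3n\to\infty$. Let $k=\lceil(\log\lambda)/(16\varepsilon)\rceil$, as in Lemma~\ref{lem:sparse}.

Let $H$ be obtained from $P_{n,t}$ by discarding the components that are not complex and then repeatedly deleting vertices of degree one. Neither operation changes the excess. Thus $\ex(H)=\ex(P_{n,t})$, and $H\in\cl$ unless $H$ has no vertices, in which case $\ex(P_{n,t})=0$. Moreover, whp
\begin{equation}\label{eq:core}
v(H)=O(\varepsilon^2n).
\end{equation}
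This is trivial when $\varepsilon=c-1$ is constant. When $\varepsilon=2s/n$ it follows from Theorem~\ref{thm:er}\ref{erB}, because every component of $H$ is complex and has minimum degree at least two, and hence lies in the 2-core of a complex component of $G_{n,t}$.

By Lemma~\ref{lem:sparse}, whp every bicycle in $H\subseteq G_{n,t}$ has at least $8k$ vertices. Lemma~\ref{lem:decomposition} and \eqref{eq:core} now show that whp
\[
\ex(P_{n,t})=\ex(H)\le\frac{2d\,v(H)}{k}=O\left(\frac{\varepsilon^3n}{\log\lambda}\right)=o(\varepsilon^3n).
\]
By Lemma~\ref{lem:identity}, whp $r(t)=\ex(G_{n,t})-o(\varepsilon^3n)$. The error term is $o(s^3/n^2)$ in the third case and $o(n)$ in the fourth. Inserting the value of $\ex(G_{n,t})$ from Theorem~\ref{thm:er}\ref{erA} completes the proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}. \qed

\end{document}
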